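\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ol}{\overline}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\NID}{\mathrm{(NID)}}
\newcommand{\NLD}{\mathrm{(NLD)}}

\begin{document}
\title{Existence of log convergent isocrystals\\ with prescribed exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study which exponents occur for log convergent isocrystals, without
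Frobenius structure, on a smooth projective variety with a simple normal
crossing divisor over a finite field. We prove that the exponents of an
irreducible isocrystal can be moved freely in $\Z_p$, subject only to explicit
linear relations coming from Chern classes. Hence the exponents which occur in
a given rank form a finite union of torsion cosets. This holds in every
dimension and characteristic, without any lifting hypothesis. For the reduction
of a complex variety at almost every prime, we show that prescribed exponents
in $\Z_p$ occur if and only if they occur for a complex local system.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $K$ be a finite extension of $\Q_p$ with residue field $k$. Let $\ol X$ be
a smooth projective $k$-variety of dimension $d$, let $Z=\bigcup_{i=1}^rZ_i$ be
a simple normal crossing divisor on it, and put $X=\ol X-Z$. Suppose that
$\Sigma=\prod\Sigma_i\subseteq\Z_p^r$ satisfies $\NID$ and $\NLD$: no
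difference of two elements of a $\Sigma_i$ is a non-zero integer or a $p$-adic
Liouville number. Shiho \cite{sigma} identified the log convergent isocrystals
on $(\ol X,Z)$ with exponents in $\Sigma$ with the overconvergent isocrystals
on $X$ having $\Sigma$-unipotent monodromy. In \cite{cut} he showed that the
latter condition can be tested on curves. These are $p$-adic versions of two of
Deligne's theorems on regular singular connections \cite{deligne}.

They leave open the existence question: \emph{which exponents occur?} Over $\C$
this becomes a question about representations of a finitely presented group.
For isocrystals no such translation is available, and convergence imposes
infinitely many conditions on a connection. Isocrystals with Frobenius
structure have only rational exponents. The usual source of irrational
exponents is the Kummer isocrystal and its direct images, such as the
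hypergeometric ones. Already for rank two and four points on a line one meets
Dwork's accessory parameter problem; see \cite{beukers}, and \cite{bouw} for
the version modulo $p$. We address the existence question in all ranks and
dimensions.

To state the main theorem, let $E$ be a log convergent isocrystal of rank $n$
whose exponents lie in $\Z_p$ and satisfy $\NID$. Index its distinct exponents
by a set $S$, so that $e\in S$ stands for an exponent $\alpha_e$ of
multiplicity $m_e$ along $Z_{i(e)}$. Call $\sigma\subseteq S$
\emph{transversal} if $e\mapsto i(e)$ is injective on $\sigma$. For such
$\sigma$, let $G_\sigma$ be the joint generalized eigenspace of the residues,
for the eigenvalues $(\alpha_e)_{e\in\sigma}$, in the restriction of $E$ to
$\bigcap_{e\in\sigma}Z_{i(e)}$. Put
$[\sigma]=\sum_Y\mathrm{rank}(G_\sigma|_Y)[Y]$, where $Y$ runs through the
components of this intersection; thus $[\emptyset]=n[\ol X]$. Define a
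polynomial in $x=(x_e)_{e\in S}$, with coefficients in the rational cycles on
$\ol X$ modulo numerical equivalence, and a subspace of $\Q^S$, by
\begin{equation}\label{Q}
\begin{aligned}
Q(x)&=\sum_{\sigma\text{ transversal}}[\sigma]\prod_{e\in\sigma}
\frac{\exp(-x_eZ_{i(e)})-1}{Z_{i(e)}},\\
R&=\{b\in\Q^S\mid Q(x+b)=Q(x)\}.
\end{aligned}
\end{equation}
The quotients are read as power series. Only the ranks of the $G_\sigma$ enter,
so there are finitely many possibilities for $Q$ and $R$ once $n$ is fixed. On
a curve, $R$ is given by the Fuchs relation $\sum m_eb_e=0$. On a surface there
is also one relation of Camacho--Sad type for each $e$.

\begin{thm}\label{main}
Let $E$ be as above and assume that it is irreducible.
\begin{enumerate}
\item There is an integer $c\geq1$, depending only on $(\ol X,Z)$ and $n$, such
that $c\alpha\in\Z^S+R\otimes\Q_p$.
\item Let $\beta\in\Z_p^S$ satisfy $\NID$ and
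$\beta-\alpha\in\Z^S+R\otimes\Q_p$. Then there is a log convergent isocrystal
$E'$ of rank $n$, over the same field $K$, whose residue along $Z_i$ has
characteristic polynomial $\prod_{i(e)=i}(T-\beta_e)^{m_e}$. For every $m$,
some lattices of $E$ and $E'$ are isomorphic over $X$ modulo $p^m$.
\end{enumerate}
\end{thm}

Thus a single isocrystal, for example one coming from a tame covering, gives
isocrystals with all exponents in a $p$-adic linear family of dimension
$\dim R$. No rigidity is required. By \cite{sigma}, if $\beta$ also satisfies
$\NLD$, we obtain overconvergent isocrystals with prescribed
$\Sigma$-unipotent monodromy.

Let $\Exp_n\subseteq(\Z_p/\Z)^{nr}$ be the set of tuples which list, in any
order along each $Z_i$, the exponents of a log convergent isocrystal of rank
$n$ over $K$ satisfying $\NID$.

\begin{cor}\label{linear}
$\Exp_n$ is a finite union of sets $\gamma+\Gamma\otimes(\Z_p/\Z)$, where
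$\gamma$ is torsion and $\Gamma$ is a direct summand of $\Z^{nr}$.
\end{cor}

In characteristic zero, the density of quasi-unipotent local systems was proved
by Esnault and Kerz \cite{ek}, using a Galois action on the representations of
the fundamental group. Corollary \ref{linear} is a crystalline counterpart at
the level of exponents. For reductions of complex varieties we can also say
which cosets occur.

\begin{thm}\label{RH}
Let $F\subseteq\C$ be a number field, let $(\cX,\cZ)$ be a smooth projective
scheme with a relative simple normal crossing divisor over $O_F[1/N]$, and fix
$n$. For all but finitely many primes $\mathfrak p$ of $F$ there is a finite
unramified extension $K$ of $F_{\mathfrak p}$ with the following property. Let
$\iota:K\to\C$ be an $F$-embedding, and let $\beta$ assign to each $\cZ_i$ a
multiset of $n$ elements of $\Z_p$ satisfying $\NID$. Then the following are
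equivalent.
\begin{enumerate}
\item There is a log convergent isocrystal on $(\cX_k,\cZ_k)$ over $K$ with
exponents $\beta$.
\item There is a complex local system on $(\cX-\cZ)(\C)$ whose local
monodromies have eigenvalues $\exp(-2\pi\sqrt{-1}\,\iota(\beta))$.
\end{enumerate}
\end{thm}

The closest earlier result known to us is that of Esnault and Groechenig
\cite{eg}, who obtain $F$-isocrystals at large primes from rigid connections.
On the projective line our method works at every prime, and it solves the
Deligne--Simpson problem for isocrystals in the generic indivisible case
(Corollary \ref{DS}).

The results have the following limits. The residue field is assumed finite. The
isocrystal $E'$ may be reducible for special $\beta$, and we do not claim that
it has a Frobenius structure when $\beta$ is rational.

The proof runs as follows. Changing the log extension of $E|_X$ shifts $\alpha$
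by any $a\in\Z^S$. We show that the new extension has Chern character
$Q(\alpha+a)$. For $a\in R$ the Hilbert polynomial therefore stays fixed,
however large $a$ is. Each of these extensions has a lattice with semistable
reduction, and the lattices form a bounded family. We then let $a$ converge
$p$-adically and pass to a limit.

The idea of interpolating integer shifts of parameters $p$-adically is Dwork's,
in the hypergeometric case \cite{dwork}. Langton's method for lattices in
isocrystals, and the control of their Chern classes by Frobenius descent, were
used by Esnault and Shiho \cite{es1,es2} for $Z=\emptyset$. We adapt both to
the logarithmic setting.

Section 1 collects the facts we need on lattices and log extensions. In Section
2 we prove the Chern character formula and a compactness statement, deduce the
main theorem, and then treat varieties which lift to characteristic zero.

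\section*{Convention}

We write $O$ for the ring of integers of $K$, $\varpi$ for a uniformizer, and
$W=W(k)$. We normalize $|p|=p^{-1}$. The varieties $\ol X$ and $Z_i$, and the
fibers of $\cX$ and $\cZ_i$, are geometrically connected. Slopes and Hilbert
polynomials refer to a fixed ample divisor $H$. We denote by $Q_j$ the part of
$Q$ of codimension $j$; it is homogeneous of degree $j$ in $x$. Log convergent
isocrystals are assumed locally free.

\section{Preliminaries}

\subsection{Log crystals and radii of convergence}

A \emph{chart} is a smooth affine formal lift $\mathfrak U$ over $W$ of a
non-empty open subset $U\subseteq\ol X$, with \'etale coordinates
$t_1,\dots,t_d$ such that $Z\cap U$ is defined by $t_1\cdots t_d$. Some $t_i$
may be units. Put $A=\cO(\mathfrak U)\otimes_WO$ and
$\theta_i=t_i\,\partial/\partial t_i$. For $\kappa\in\N^d$ put
$\binom\theta\kappa=\prod_i\binom{\theta_i}{\kappa_i}$.

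By a \emph{log crystal} we mean a crystal of finite type on the log crystalline
site of $(\ol X,Z)/W$, with an action of $O$. On a chart it is a finite
$A$-module with a topologically quasi-nilpotent integrable log connection.
Different lifts are compared by the Taylor series
\begin{equation}\label{taylor}
v\longmapsto\sum_\kappa\binom\theta\kappa v\cdot u^\kappa
\qquad\text{for }t_i\mapsto t_i(1+u_i);
\end{equation}
see \cite[\S6]{kato}. A \emph{log isocrystal} $E$ is a log crystal up to
isogeny. A \emph{lattice} of $E$ is a $\varpi$-torsion free log crystal $\cE$
with $\cE[1/p]=E$. We call $E$ irreducible if it has no subobject of rank
strictly between $0$ and the rank of $E$.

The reduction $\cE/\varpi$ is a coherent sheaf on $\ol X$ with a log
connection. By the usual Jordan--H\"older argument, its class
$[E]\in K_0(\ol X)$ does not depend on $\cE$ and is additive in exact
sequences. So $E$ has a Chern character $\ch(E)$ and a Hilbert polynomial.

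Let $M_E$ be the differential module obtained from $E$ over the fraction field
of the completion of $A_{(\varpi)}$. The \emph{radius} of $E$ is the supremum
of the $\rho\leq1$ for which $\|\binom\theta\kappa\|\rho^{|\kappa|}$ is bounded,
the operator norms being taken on $M_E$. The norm of this field restricts to
the supremum norm of $A[1/p]$. Hence a locally free $E$ has radius $1$ exactly
when \eqref{taylor} converges for $|u|<1$ on every chart. This is the local
description of log convergent isocrystals \cite[\S6]{kedlaya}. The next lemma
shows in particular that these have lattices.

\begin{lem}\label{level}
Let $E$ be a log convergent isocrystal and let $h\geq0$. Then $E$ has a lattice
which is stable under the log differential operators of order at most $p^h$.
\end{lem}

\begin{proof}
These operators generate the ring of log differential operators of level $h$,
which has the basis
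$\bigl(\prod_i\lfloor\kappa_i/p^h\rfloor!\bigr)\binom\theta\kappa$ over $A$.
The factorials decay exponentially in $|\kappa|$, so the basis elements tend to
$0$ as operators on $M_E$. Hence $M_E$ has a stable lattice $\Lambda$. It is
preserved by \eqref{taylor} when $p$ divides $u$, so it defines a lattice for
every chart. The sections of $E$ which lie in $\Lambda$ form the required
crystal.
\end{proof}

We use the Dwork--Robba estimate \cite[IV.3.1]{dgs} in the following form. If
$E$ has rank $n$ and radius $\rho$, then for the norm on $M_E$ defined by
\emph{any} lattice of $E$ we have
\begin{equation}\label{DR}
\left\|\binom{\theta_i}{s}\right\|\leq s^{n-1}\rho^{-s}\qquad(s\geq1).
\end{equation}
The constant in that estimate is $1$ here, because the lattice is stable under
$\theta_i$.

\subsection{Local freeness}

\begin{lem}\label{free}
A reflexive log isocrystal whose exponents satisfy $\NID$ is locally free.
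\end{lem}

\begin{proof}
Let $M$ be its completed stalk at a geometric point of the generic fiber of a
chart. This is a reflexive module over $\ol K[[s_1,\dots,s_d]]$ with commuting
operators $s_i\,\partial/\partial s_i$. Its exponents along each $s_i=0$
satisfy $\NID$; they are $0$ if this divisor is not in the boundary.

Decompose the finite-dimensional quotients $M/(s)^jM$ into joint generalized
eigenspaces. Each eigenspace stabilizes as $j$ grows, so $M$ is the completion
of a finite reflexive $\ol K[s]$-module graded by $\ol K^d$. This module is the
direct sum of its parts supported on the cosets of $\Z^d$.

By reflexivity, such a part has the form
$\bigoplus_\lambda\bigcap_iF_i(\lambda_i)$ for $d$ filtrations $F_i$ of a
vector space. The jumps of $F_i$ are exponents along $s_i=0$, and they are
congruent modulo $\Z$. By $\NID$ each $F_i$ has only one jump, so the part is
free.
\end{proof}

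\subsection{Shearing}\label{shearing}

Let $E$ be a locally free log isocrystal whose exponents $\alpha\in K^S$
satisfy $\NID$. For $e\in S$ let $E_e$ be the kernel of the projection
$E\to G_e$. It is locally free. Its restriction to $Z_{i(e)}$ is an extension
of the sum of the other eigenspaces $G_{e'}$ by $G_e(-Z_{i(e)})$. The residue
has eigenvalue $\alpha_e+1$ on the latter, so the extension splits by $\NID$.

These operations commute: for $e\neq e'$ both orders give the kernel of
$E\to G_e\oplus G_{e'}$. The composite of the operations for all $e$ with
$i(e)=i$ is the twist by $\cO(-Z_i)$. We thus obtain locally free log
isocrystals $E_a$ with exponents $\alpha+a$, for all $a\in\Z^S$. They agree over
$X$ and have the same radius. If $E$ is irreducible, so is every $E_a$.

\begin{lem}\label{poly}
The map $a\mapsto\ch_j(E_a)$ is a polynomial of degree at most $j$, and its
part of degree $j$ is $Q_j(a)$.
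\end{lem}

\begin{proof}
Let $G_\sigma(a)$ denote the eigenspaces for $E_a$, and let $\Delta_e$ be the
difference operator in $a_e$. The description above gives
\[
\Delta_e[G_\sigma(a)]=
\begin{cases}
([\cO(-Z_{i(e)})]-1)\,[G_\sigma(a)]&\text{if }e\in\sigma,\\
-[G_{\sigma\cup\{e\}}(a)]&\text{if $e\notin\sigma$ and $\sigma\cup\{e\}$ is
transversal},\\
0&\text{otherwise.}
\end{cases}
\]
Each difference therefore raises the codimension of support by one. So the
differences of $\ch_j(E_a)$ of order $j+1$ vanish.

Let $\nu\in\N^S$ have support $\sigma$ and $|\nu|=j$. Then
$\Delta^\nu\ch_j(E_a)=(-1)^j[\sigma]\prod_{e\in\sigma}Z_{i(e)}^{\nu_e-1}$ if
$\sigma$ is transversal, and it is $0$ otherwise. These are the derivatives of
$Q_j$ of order $j$.
\end{proof}

\subsection{Semistable lattices}

A torsion-free sheaf with a log connection is called semistable if no subsheaf
stable under the connection has larger slope. The following is Langton's
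argument \cite[2.B]{hl}; compare \cite{es1}.

\begin{lem}\label{langton}
An irreducible locally free log isocrystal has a lattice whose reduction is
torsion-free and semistable.
\end{lem}

\begin{proof}
A reflexive lattice $\cE_0$ has torsion-free reduction. Suppose that the lemma
fails. Given $\cE_s$, let $B_s\subseteq\cE_s/\varpi$ be the maximal
destabilizing subconnection, let $C_s$ be the quotient, and put
$\cE_{s+1}=\ker(\cE_s\to C_s)$. There is an exact sequence
\[
0\to C_s\to\cE_{s+1}/\varpi\to B_s\to0,
\]
so all the reductions are torsion-free.

The slope of $B_{s+1}$ is at most that of $B_s$, and it is strictly smaller if
$B_{s+1}\cap C_s\neq0$. These slopes lie in a discrete set and are bounded
below. So for large $s$ we have inclusions $B_{s+1}\subseteq B_s$ and
$C_s\subseteq C_{s+1}$ which preserve rank and degree. The $C_s$ then increase
inside a fixed double dual, so they stabilize.

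After renumbering, we have $\cE_{s+1}/\varpi=C_s\oplus B_{s+1}$ for all $s$. It
follows that $\cE_0/\cE_s$ is flat over $O/\varpi^s$ with reduction $C_0$. The
inverse limit is a $\varpi$-torsion free quotient of $\cE_0$ of the same rank
as $C_0$. This contradicts irreducibility.
\end{proof}

\section{Proofs}

\subsection{The Chern character}

\begin{lem}\label{descent}
Let $q$ be a power of $p$, and let $E$ be a log convergent isocrystal whose
exponents lie in $q\Z_p$. Then $E$ has a lattice whose reduction is the
pull-back of a coherent sheaf by the $q$-th power Frobenius.
\end{lem}

\begin{proof}
We first work on a chart. After extension of scalars, \eqref{taylor} defines an
action of $\mu_q^d$ on $E$ which is semilinear for $t\mapsto\zeta t$. This gives
compatible gradings $A=\bigoplus_wt^wA^0$ and $E=\bigoplus_wE^w$, where $w$
runs through $I=\{0,\dots,q-1\}^d$. Here $A^0/\varpi$ is the ring of $q$-th
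powers in $A/\varpi$.

The eigenvalues of $\theta_i$ on $E/t_iE$ lie in $q\Z_p$, so this quotient has
only weights with $w_i=0$. Hence multiplication by $t_i$ maps $E^w$ bijectively
onto the next weight space whenever $w_i<q-1$. It follows that
$E=\bigoplus_{w\in I}t^wE^0$.

The projector onto $E^w$ is $\sum c_\kappa\binom\theta\kappa$, where the
$c_\kappa$ are the Mahler coefficients of the characteristic function of
$w+q\Z_p^d$. They are integers which decay exponentially in $|\kappa|$, and they
are divisible by $p$ for $\kappa\notin I$. So for large $h$ we have
\[
c_\kappa\in p\Bigl(\prod_i\lfloor\kappa_i/p^h\rfloor!\Bigr)\Z_p
\qquad(\kappa\notin I).
\]
Take such an $h$ with $p^h\geq2dq$, and take $\cE$ as in Lemma \ref{level}.
Then $\cE=\bigoplus\cE^w$.

On $\cE/\varpi$, the operators $\binom\theta\kappa$ with $\kappa\in I$ act
through the algebra of $\mathbb F_p$-valued functions on $(\Z/q)^d$. That
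algebra is generated by the $\binom{\theta_i}{p^s}$ with $p^s<q$. Thus
$\cE^0/\varpi$ is the common kernel of the log differential operators of order
less than $q$ which kill $1$. In particular it does not depend on the chart.

Replace $\cE$ by the inverse image of the subsheaf of $\cE/\varpi$ generated by
$\cE^0/\varpi$. This is a global operation. On a chart the result is
$A\cE^0+\varpi\cE$, which is again stable under the operators of level $h$ and
has the same part of weight $0$. After $s$ steps we get $A\cE^0+\varpi^s\cE$.
Since $E=AE^0$, for large $s$ this equals $A\cE^0=A\otimes_{A^0}\cE^0$ on a
finite set of charts covering $\ol X$. Its reduction is the required pull-back.
\end{proof}

\begin{prop}\label{chern}
Let $E$ be a log convergent isocrystal whose exponents $\alpha\in\Z_p^S$
satisfy $\NID$. Then $\ch(E_a)=Q(\alpha+a)$ for all $a\in\Z^S$, modulo
numerical equivalence and with coefficients in $\Q_p$.
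\end{prop}

\begin{proof}
Let $N^j$ be the group of integral cycles of codimension $j$ modulo numerical
equivalence. It is free of finite rank. Let $P_j(a)=\ch_j(E_a)$ be the
polynomial of Lemma \ref{poly}. Its values on $\Z^S$ lie in $\frac1{j!}N^j$.

Pull-back by the $q$-th power Frobenius multiplies $\ch_j$ by $q^j$. By Lemma
\ref{descent} we therefore have $P_j(a)\in\frac{q^j}{j!}N^j$ whenever
$\alpha+a\in q\Z_p^S$. As $\Z^S$ is dense in $\Z_p^S$, the polynomial
$x\mapsto P_j(x-\alpha)$ is $O(|x|^j)$ on $\Z_p^S$. Its degree is at most $j$,
so it is homogeneous of degree $j$. By Lemma \ref{poly} it equals $Q_j$.
\end{proof}

\subsection{Limits of isocrystals}

\begin{lem}\label{finite}
Fix a polynomial $P$ and an integer $m\geq1$. Let $\cE$ run through the
$\varpi$-torsion free log crystals whose reduction is torsion-free and
semistable with Hilbert polynomial $P$. Then the crystals $\cE/\varpi^m$ fall
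into finitely many isomorphism classes.
\end{lem}

\begin{proof}
Choose $l\geq0$ such that $T_{\ol X}(-\log Z)(lH)$ is globally generated.
Consider the Harder--Narasimhan filtration of the sheaf $\cE/\varpi$. If two
consecutive slopes differed by more than $lH^d$, the corresponding step would
be stable under the connection, contrary to semistability. So the maximal slope
of $\cE/\varpi$ is bounded.

By Langer's theorem \cite[\S4]{langer}, torsion-free sheaves with fixed Hilbert
polynomial and bounded maximal slope form a bounded family. They are therefore
given by $k$-points of one Quot scheme, and these are finite in number. Each
sheaf has finitely many log connections. This settles the case $m=1$.

Now fix $\cF=\cE/\varpi^m$ and put $\ol\cF=\cF/\varpi$. A flat lift of $\cF$ to
$O/\varpi^{m+1}$ is an extension of $\cF$ by $\ol\cF$ on which $\varpi^m$
induces the projection $\cF\to\ol\cF$. The Baer difference of two lifts is thus
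killed by $\varpi^m$. Since $\cF$ is flat over $O/\varpi^m$, this difference is
the pull-back of its reduction modulo $\varpi$. That reduction is an extension
of $\ol\cF$ by $\ol\cF$ as log connections on $\ol X$. There are finitely many
such extensions, because there are finitely many extensions of sheaves and
finitely many connections on each. The lemma follows by induction on $m$.
\end{proof}

\begin{prop}\label{limit}
Let $E^{(\nu)}$ $(\nu\in\N)$ be irreducible locally free log isocrystals of
rank $n$ with the same Hilbert polynomial. Assume that their radii tend to $1$,
and that their exponents, counted with multiplicity, tend to a family $\beta$
satisfying $\NID$. Then there is a log convergent isocrystal $E'$ of rank $n$
with exponents $\beta$. It has the following further properties.
\begin{enumerate}
\item For each $m$, a lattice of $E'$ is isomorphic over $X$ modulo $\varpi^m$
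to a lattice of some $E^{(\nu)}$.
\item If the residue of $E^{(\nu)}$ along $Z_i$ is killed by $f_\nu\in O[T]$,
and the $f_\nu$ have bounded degree and tend to $f$, then the residue of $E'$
is killed by $f$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose lattices $\cE^{(\nu)}$ by Lemma \ref{langton}. By Lemma \ref{finite} and
a diagonal argument, we may pass to a subsequence and choose isomorphisms
$\cE^{(\nu+1)}/\varpi^\nu\cong\cE^{(\nu)}/\varpi^\nu$. The inverse limit $\cE$
is a $\varpi$-torsion free log crystal of rank $n$ with torsion-free reduction.

Fix $i$ and $s$. The operator $s!\binom{\theta_i}s$ preserves every lattice.
Modulo $\varpi^\nu$ it acts in the same way on $\cE$ and on $\cE^{(\nu)}$. So we
can let $\nu\to\infty$ in \eqref{DR}, and we get
$\|\binom{\theta_i}s\|\leq s^{n-1}$ for $\cE$. Hence $\cE[1/p]$ has radius $1$.

All these lattices are free at the generic point of $Z_i$, since their
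reductions are torsion-free. There the residues of $\cE$ and $\cE^{(\nu)}$ are
conjugate modulo $\varpi^\nu$. Thus $\cE$ has exponents $\beta$ and satisfies
(2) at these points. Put $E'=\cE^{\vee\vee}[1/p]$. It has the same radius and
exponents, and it is locally free by Lemma \ref{free}. So it is log convergent
and satisfies (2).

The map $\cE/\varpi\to\cE^{\vee\vee}/\varpi$ is injective, so
$\cE^{\vee\vee}/\cE$ has no $\varpi$-torsion. Over $X$ the module $\cE[1/p]$ has
a connection without poles, so it is locally free. Therefore
$\cE=\cE^{\vee\vee}$ over $X$, which gives (1).
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
(1) The partial derivatives of $Q_j$ of order $j-1$, for $1\leq j\leq d$, are
linear maps. Together they form a $\Q$-linear map $\ell$ on $\Q^S$. By
homogeneity, $\ell(b)=0$ if and only if the derivative of every $Q_j$ in the
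direction $b$ vanishes. So the kernel of $\ell$ is $R$.

By Proposition \ref{chern}, the components of $\ell(\alpha)$ are derivatives at
$0$ of the polynomials $a\mapsto\ch_j(E_a)$. These have degree at most $j$ and
take values in $\frac1{j!}N^j$. Hence $(d!)^2\ell(\alpha)$ is an integral
vector. It lies in $\ell(\Q_p^S)$, and therefore in $\ell(\Q^S)$. It follows
that $c\,\ell(\alpha)\in\ell(\Z^S)$ for an integer $c$ which depends only on
$\ell$. There are finitely many $\ell$ for given $n$, so (1) follows.

(2) Write $\beta=\alpha+a+b$ with $a\in\Z^S$ and
$b\in(R\otimes\Q_p)\cap\Z_p^S$. The group $R\cap\Z^S$ is a direct summand of
$\Z^S$, so $b$ is the limit of a sequence $b_\nu\in R\cap\Z^S$. The isocrystals
$E_{a+b_\nu}$ are irreducible of radius $1$, and their exponents tend to
$\beta$. By Proposition \ref{chern} they all have Chern character
$Q(\alpha+a)$, and hence the same Hilbert polynomial. They all agree with $E$
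over $X$. Proposition \ref{limit} gives $E'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{linear}]
Filter a log convergent isocrystal satisfying $\NID$ by saturated subobjects
with irreducible quotients. The double duals of the quotients are log
convergent by Lemma \ref{free}, and together they have the same exponents as
the original isocrystal.

By Theorem \ref{main}(1), the exponents of each of them lie modulo $\Z$ in one
of finitely many torsion cosets of $(R\cap\Z^S)\otimes(\Z_p/\Z)$. By Theorem
\ref{main}(2), every point of that coset occurs. We can choose the
representatives in $\Z_p$ for all the constituents so that together they
satisfy $\NID$. Taking direct sums, and all orderings of the exponents, gives
the result.
\end{proof}

\subsection{A variant for liftable varieties}

The definition \eqref{Q} and the shearing of Subsection \ref{shearing} also
apply to a vector bundle with an integrable log connection satisfying $\NID$ on
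a smooth projective variety in characteristic zero. The identity
\begin{equation}\label{EV}
\ch(E_a)=Q(\alpha+a)
\end{equation}
is then the classical formula for Chern classes in terms of residues
\cite[Appendix B]{ev}. So the proof of Theorem \ref{main}(1) applies there as
well, with the ground field in place of $\Q_p$.

In the next proposition the given connection need not be convergent, and its
exponents need not lie in $\Z_p$.

\begin{prop}\label{lift}
Assume that $(\ol X,Z)$ lifts to a smooth projective pair $(\cX,\cZ)$ over $W$.
Let $\cE$ be a vector bundle on $\cX_O$ with an integrable log connection.
Assume that its generic fiber $E$ is irreducible, with exponents $\alpha\in O^S$
satisfying $\NID$. If $p=2$, assume also that $\cE$ is a log crystal. Let $Q$
and $R$ be attached to $E$ on $\cX_K$. Then every $\beta\in\Z_p^S$ which
satisfies $\NID$ and $\beta-\alpha\in\Z^S+R\otimes K$ is the family of exponents
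of a log convergent isocrystal, with the multiplicities $m_e$.
\end{prop}

\begin{proof}
Take $H$ to be ample on $\cX$. Let $q$ be a power of $\#k$, and let $\varphi$ be
the $q$-th power Frobenius, lifted on charts by $t_i\mapsto t_i^q$. The series
\eqref{taylor} converges when $p$ divides $u$. So the local pull-backs of $\cE$
glue to a log crystal $\varphi^*\cE$. Its exponents $q\alpha$ are distinct
modulo $\Z$ along each $Z_i$, because $\Z[1/p]\cap O=\Z$.

Let $v$ be a local section of $\cE$. The Taylor series of $\varphi^*v$ is
\[
\sum_\kappa\varphi^*\!\left(\binom\theta\kappa v\right)
\prod_i\bigl((1+u_i)^q-1\bigr)^{\kappa_i}.
\]
Let $\rho_q=|\zeta-1|$ for a primitive $q$-th root of unity $\zeta$. If
$|u_i|\leq\rho_q$, then $|(1+u_i)^q-1|\leq p^{-p/(p-1)}$. Since
$\kappa!\binom\theta\kappa$ preserves $\cE$, the series converges there. So the
radius of $\varphi^*E$ is at least $\rho_q$, which tends to $1$ as $q\to\infty$.

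The same formula shows that the Taylor action of $\mu_q^d$ fixes $\varphi^*v$.
A coherent submodule of $\varphi^*E$ which is stable under the connection is
stable under this action. If it is saturated, it is therefore the pull-back of
a unique saturated submodule of $E$, again stable under the connection. By
uniqueness these local submodules glue, and they are algebraic by rigid GAGA.
Hence $\varphi^*E$ is irreducible.

We have $(\varphi^*E)_{qa}=\varphi^*(E_a)$, since these are locally free log
extensions of one connection with the same exponents, and the exponents satisfy
$\NID$. Pull-back by $\varphi$ multiplies $\ch_j$ by $q^j$. By \eqref{EV} and
Lemma \ref{poly}, the Hilbert polynomial of $(\varphi^*E)_a$ is therefore
\[
m\longmapsto\int_{\cX_K}Q(q\alpha+a)\,e^{mH}\,\mathrm{td}(\cX_K)
\]
for all $a\in\Z^S$: both sides are polynomial in $a$, and they agree on $q\Z^S$.

The class of $\alpha$ modulo $R\otimes K$ is rational, and hence so is that of
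$\beta$. So we can write $\beta=\gamma+b$ with $\gamma\in\Z_{(p)}^S$ and
$b\in(R\otimes\Q_p)\cap\Z_p^S$. Choose $a_0\in\Z^S$ with
$\alpha+a_0\equiv\gamma$ modulo $R\otimes K$. Let $q\to\infty$ through powers of
$\#k$ with $(1-q)\gamma\in\Z^S$, and choose $b_q\in R\cap\Z^S$ tending to $b$.
Put
\[
a_q=qa_0+(1-q)\gamma+b_q .
\]
Then $q\alpha+a_q$ is congruent to $\gamma$ modulo $R\otimes K$, and it tends
$p$-adically to $\beta$. So Proposition \ref{limit} applies to the isocrystals
$(\varphi^*E)_{a_q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{RH}]
Assume (1). Evaluating the isocrystal on the formal completion of $\cX$ gives an
algebraic log connection on $\cX_K$ with exponents $\beta$. Its base change by
$\iota$ gives the local system in (2).

For the converse, consider the irreducible log connections of rank at most $n$
on $\cX_\C$ which satisfy $\NID$. To each we attach the set $S$ with the
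functions $i(e)$ and $m_e$, the polynomial $Q$, and the class of $\alpha$ in
$\C^S/(\Z^S+R\otimes\C)$. This class is killed by a fixed integer, so only
finitely many such data occur. Choose one connection for each datum.

Spread these connections and their exponents out over a finitely generated
subring $B\subseteq\C$ which is smooth over $O_F$. For almost all $\mathfrak p$,
the prime $p$ is odd and unramified in $F$, and $B$ has a point over a finite
extension $k$ of the residue field of $\mathfrak p$. Lift its \'etale
coordinates to elements of $W$ which are algebraically independent over $F$.
This gives an embedding $B\to W$. Put $K=W[1/p]$. All the chosen connections
then satisfy the hypotheses of Proposition \ref{lift}.

Now assume (2). Each irreducible constituent of the local system has a Deligne
extension \cite{deligne} whose exponents are a subfamily $\iota(\beta')$ of
$\iota(\beta)$. Its datum is that of one of the chosen connections, say with
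exponents $\alpha$. The classes of $\alpha$ and $\beta'$ modulo $R$ are
rational, so they do not depend on the embeddings. Hence
$\beta'-\alpha\in\Z^S+R\otimes K$. Proposition \ref{lift} gives a log convergent
isocrystal with exponents $\beta'$. The direct sum over the constituents proves
(1).
\end{proof}

Finally let $\ol X=\mathbb P^1_k$, so that the $Z_i$ are rational points. Fix
positive integers $m_e$ with $\sum_{i(e)=i}m_e=n$ for each $i$. Their
\emph{dimension vector} lives on a star-shaped graph. It has the entry $n$ at
the center, and the entries $n-m_{e_1},\ n-m_{e_1}-m_{e_2},\dots$ on the $i$-th
leg, where $e_1,e_2,\dots$ are the indices at $Z_i$.

Call $\beta\in\Z_p^S$ \emph{generic} if it satisfies three conditions. First,
its entries at each $Z_i$ are distinct modulo $\Z$. Second,
$\sum m_e\beta_e\in\Z$. Third, $\sum m'_e\beta_e\notin\Z$ whenever
$0\leq m'_e\leq m_e$ and $\sum_{i(e)=i}m'_e=n'$ for all $i$, with $0<n'<n$.

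\begin{cor}\label{DS}
Let $p$ be any prime. Assume that the greatest common divisor of the $m_e$ is
$1$ and that $\beta$ is generic. Then the following are equivalent.
\begin{enumerate}
\item Over some finite extension of $K$ there is an irreducible log convergent
isocrystal whose residues are semisimple, with eigenvalues $\beta_e$ of
multiplicities $m_e$.
\item The dimension vector is a positive root of the star-shaped graph.
\end{enumerate}
\end{cor}

\begin{proof}
We use two theorems of Crawley-Boevey, for semisimple conjugacy classes with
generic eigenvalues. Complex matrices in such classes can have product $1$ only
if (2) holds \cite{cb2}. If (2) holds and the traces sum to zero, then there
are matrices in such classes with sum $0$ \cite{cb1}.

Assume (1). As in the previous proof we obtain a complex local system. The
first theorem, applied to its monodromy, gives (2).

Assume (2). Choose $\lambda_e\in\Q_p$ such that $\sum m_e\lambda_e=0$ is the
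only $\Q$-linear relation among $1$ and the $\lambda_e$, up to scaling. The
second theorem gives semisimple matrices $A_i$ with these eigenvalues and
$\sum A_i=0$, over a finite extension of $K$. After multiplying the $\lambda_e$
and the $A_i$ by a power of $p$, we may assume that $A_i\equiv0$ modulo $p$.

Lift the points $Z_i$ to $\mathbb P^1_W$. The connection on the trivial bundle
with residues $A_i$ is then a log crystal satisfying $\NID$. It is irreducible,
because the degree of a subconnection of intermediate rank would be irrational.

Here $R=\{b\mid\sum m_eb_e=0\}$. Since the $m_e$ have greatest common divisor
$1$, we have $\beta-\lambda\in\Z^S+R\otimes\Q_p$. Proposition \ref{lift} gives a
log convergent isocrystal with exponents $\beta$. Frobenius pull-back and
shearing preserve the semisimplicity of residues, so its residues are
semisimple by Proposition \ref{limit}(2). It is irreducible by the genericity
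of $\beta$ and the residue formula for the degree.
\end{proof}

\begin{thebibliography}{99}
\bibitem{beukers} F.~Beukers, \emph{On Dwork's accessory parameter problem},
Math. Z. 241 (2002).
\bibitem{bouw} I.~Bouw, \emph{The accessory parameter problem in positive
characteristic}, arXiv:0705.0458.
\bibitem{cb1} W.~Crawley-Boevey, \emph{On matrices in prescribed conjugacy
classes with no common invariant subspace and sum zero}, Duke Math. J. 118
(2003).
\bibitem{cb2} W.~Crawley-Boevey, \emph{Indecomposable parabolic bundles and the
existence of matrices in prescribed conjugacy class closures with product equal
to the identity}, Publ. Math. IH\'ES 100 (2004).
\bibitem{deligne} P.~Deligne, \emph{\'Equations diff\'erentielles \`a points
singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.
\bibitem{dwork} B.~Dwork, \emph{On the Boyarsky principle}, Amer. J. Math. 105
(1983).
\bibitem{dgs} B.~Dwork, G.~Gerotto and F.~Sullivan, \emph{An introduction to
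$G$-functions}, Ann. of Math. Studies 133, Princeton, 1994.
\bibitem{eg} H.~Esnault and M.~Groechenig, \emph{Rigid connections and
$F$-isocrystals}, Acta Math. 225 (2020).
\bibitem{ek} H.~Esnault and M.~Kerz, \emph{Local systems with quasi-unipotent
monodromy at infinity are dense}, Israel J. Math. 257 (2023).
\bibitem{es1} H.~Esnault and A.~Shiho, \emph{Convergent isocrystals on simply
connected varieties}, Ann. Inst. Fourier 68 (2018).
\bibitem{es2} H.~Esnault and A.~Shiho, \emph{Chern classes of crystals}, Trans.
Amer. Math. Soc. 371 (2019).
\bibitem{ev} H.~Esnault and E.~Viehweg, \emph{Logarithmic de Rham complexes and
vanishing theorems}, Invent. Math. 86 (1986).
\bibitem{hl} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of
sheaves}, 2nd ed., Cambridge, 2010.
\bibitem{kato} K.~Kato, \emph{Logarithmic structures of Fontaine--Illusie}, in
Algebraic analysis, geometry, and number theory, Johns Hopkins, 1989.
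\bibitem{kedlaya} K.~Kedlaya, \emph{Semistable reduction for overconvergent
$F$-isocrystals, I}, Compos. Math. 143 (2007).
\bibitem{langer} A.~Langer, \emph{Semistable sheaves in positive
characteristic}, Ann. of Math. 159 (2004).
\bibitem{sigma} A.~Shiho, \emph{On logarithmic extension of overconvergent
isocrystals}, Math. Ann. 348 (2010).
\bibitem{cut} A.~Shiho, \emph{Cut-by-curves criterion for the log extendability
of overconvergent isocrystals}, Math. Z. 269 (2011).
\end{thebibliography}
\end{document}
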